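\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title{Quantum Boosting with Additive Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boosting turns a weak learner with advantage $\gamma$ and cost $W$ into a learner with error~$\eps$, using about $1/\gamma^2$ calls to it. Existing quantum boosters, including the Quantum SmoothBoost of Izdebski and de Wolf and the later QuantumBoost of Abbas et al., multiply $W$ by at least $1/\gamma^4$, so they can be slower than classical AdaBoost. We give a quantum booster of cost $\tO(W/\gamma^2+d/(\sqrt{\eps}\gamma^3))$, where $d\leq W$ is the VC-dimension of the weak learner's hypothesis class. The first term is the cost of the calls themselves. The second improves AdaBoost's overhead by a factor $1/(\sqrt{\eps}\gamma)$. Up to logarithmic factors, the bound is at least as good as that of AdaBoost and of all these quantum boosters, for every choice of the parameters. A variant classifies all of $m\geq d/\gamma^2$ given examples correctly at cost $\tO((W+\sqrt{md})/\gamma^2)$, where AdaBoost needs $\tO((W+m)/\gamma^2)$. The main idea is to boost with stored, noisy quantum estimates of the margins, and to prove that a class of small VC-dimension cannot exploit the noise.
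\end{abstract}

\section{Introduction}

\subsection{Boosting}

A booster uses a learning algorithm that barely beats a coin flip as a subroutine for learning accurately. Its input is a sample $S$ of $m$ examples $(x_i,y_i)$. The $x_i$ are drawn independently from an unknown distribution $\mathcal{D}$, and $y_i=f(x_i)\in\{-1,1\}$ for an unknown target~$f$. The booster may choose any distribution $D$ on $S$ and hand examples from $D$ to a \emph{weak learner}~$\mathcal{W}$. At cost $W$, this returns a \emph{base classifier} whose error under $D$ is at most $1/2-\gamma$. The base classifiers belong to a class of VC-dimension at most~$d$. The goal is to combine them into a hypothesis with error at most $\eps$ under~$\mathcal{D}$.

Freund and Schapire's AdaBoost~\cite{FS97} stores one weight per example, and updates every weight after each of its $O(\log(m)/\gamma^2)$ calls to~$\mathcal{W}$. This costs $\tO((W+m)/\gamma^2)$. A sample of size $m=\tO(d/(\eps\gamma^2))$ is enough for generalization, and in the worst case it is also necessary up to logarithmic factors~\cite{LR22}. The cost of AdaBoost is then
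\begin{equation}\label{eq:ada}
\tO\left(\frac{W}{\gamma^2}+\frac{d}{\eps\gamma^4}\right).
\end{equation}
The first term pays for the calls to $\mathcal{W}$. Freund~\cite{Fre95} showed that a generic classical booster needs $\Omega(\log(1/\eps)/\gamma^2)$ of them. The second term is overhead for keeping track of the weights.

\subsection{Quantum boosting}

Arunachalam and Maity~\cite{AM20} gave the first quantum booster, with cost $\tO(W^{1.5}\sqrt{d}/\gamma^{11})$ for constant~$\eps$. Izdebski and de Wolf~\cite{IdW20} started from Servedio's SmoothBoost~\cite{Ser03} and obtained
\begin{equation}\label{eq:idw}
\tO\left(\frac{W}{\eps^{2.5}\gamma^4}+\frac{\sqrt{d}}{\eps^{3.5}\gamma^5}\right).
\end{equation}
They asked whether the dependence on $\gamma$ can be improved. The best bound we know of is that of QuantumBoost, due to Abbas, Chen, Nguyen and de Wolf~\cite{ACNW25}:
\begin{equation}\label{eq:qb}
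\tO\left(\frac{W}{\sqrt{\eps}\gamma^4}\right).
\end{equation}

These algorithms do not store the weights. Every time they prepare an example for $\mathcal{W}$, they recompute the weights from all earlier base classifiers. Their overhead is therefore \emph{multiplied} by~$W$, and none of them beats AdaBoost in general. For constant $\eps$, the bound~\eqref{eq:qb} is worse than~\eqref{eq:ada} as soon as $W\gg d$. This is a common situation: a weak learner that minimizes empirical error generally needs about $d/\gamma^2$ examples.

\subsection{Our results}

We give a quantum booster whose overhead is \emph{added} to the cost of the calls. It works for classical and quantum weak learners, makes $O(\log(1/\eps)/\gamma^2)$ calls, needs $\tO(d/(\eps\gamma^2))$ examples, and has total cost (Theorem~\ref{th:main})
\begin{equation}\label{eq:ours}
\tO\left(\frac{W}{\gamma^2}+\frac{d}{\sqrt{\eps}\gamma^3}\right).
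\end{equation}
This compares with the earlier bounds as follows, ignoring logarithmic factors.
\begin{itemize}
\item It has the same first term as AdaBoost, and its second term is smaller by a factor $1/(\sqrt{\eps}\gamma)$.
\item A learner that runs for $W$ steps has fewer than $2^{W+1}$ possible outputs, so we may take $d\leq W$. Hence~\eqref{eq:ours} always improves on~\eqref{eq:idw} and~\eqref{eq:qb}. The gain over~\eqref{eq:qb} is a factor $\min\{W/(d\gamma),\,1/(\sqrt{\eps}\gamma^2)\}$.
\item If $W\geq d/(\sqrt{\eps}\gamma)$, then the whole algorithm costs no more than its calls to~$\mathcal{W}$.
\end{itemize}
For example, if $W=d/\gamma^2$ and $\eps=\gamma^2$, then QuantumBoost costs $d/\gamma^7$, AdaBoost costs $d/\gamma^6$, and our booster costs $d/\gamma^4$. We also match AdaBoost's guarantee of \emph{zero} empirical error. For $m\geq d/\gamma^2$ this costs $\tO((W+\sqrt{md})/\gamma^2)$ (Theorem~\ref{th:zero}). The only quantum-accessible memory we assume is the read-only one that holds~$S$.

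Here is the idea for constant~$\eps$. It suffices to boost on a pool of $N=\tO(d/\gamma^2)$ examples. Let each base classifier change the margin of an example by $\pm\gamma$. A quantum computer can estimate the total change over a block of $t$ iterations, up to a small additive error, with about $\gamma t$ evaluations. We store such estimates for dyadic blocks of iterations. This costs $\tO(1/\gamma)$ per pool element over the entire run, and makes each example for $\mathcal{W}$ cost only $\tO(1)$.

The difficulty is that these estimates are very crude. They distort the weights by far more than the advantage~$\gamma$, and the weak learner sees the distorted weights and can adapt to them. We deal with this in two steps.
\begin{itemize}
\item We make the distribution of the estimation error independent of the number being estimated. On average, the noise then only replaces the potential function by a smoothed version of it.
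\item The noise attached to a block of $t$ iterations is discarded when that block ends. We show that no list of $t$ base classifiers can gain more than $\tO(\gamma t\sqrt{d/N})$ from it. This is less than the progress, of order $\gamma^2t$, that the block makes.
\end{itemize}

There are some limitations. For constant $\eps$ we output a plain majority vote, but for small $\eps$ we output a majority of $O(\log(1/\eps))$ majority votes. We run many subroutines side by side, which takes more qubits than the earlier boosters. We do not prove that the second term of~\eqref{eq:ours} is optimal.

\subsection{Related work}

The closest papers are~\cite{IdW20,ACNW25}. Like them, we use amplitude amplification to sample from smooth distributions, although we draw only $\tO(N)$ samples in this way. Bera et al.~\cite{BBCC21} extend quantum boosting to domain-partitioning hypotheses. Prairie and Tan~\cite{PT26} reduce the number of calls for concept classes that are closed under XOR; we make no assumption on the concept class.

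Our arrangement of noisy sums is the binary tree mechanism from differential privacy~\cite{DNPR10,CSS11}. Agarwal and Singh~\cite{AS17} pad that mechanism so that the noise has the same distribution at all times, and so do we. Their regret analysis is for losses that do not depend on the noise. Our base classifiers do depend on it, which is why we need the multi-scale analysis of Section~\ref{sec:dyadic}.

Quantum algorithms for zero-sum games evaluate exponential weights at a cost proportional to the range of the exponent~\cite{vAG19}, store coarse information to speed up later sampling~\cite{BGJST23}, and reuse low-bias estimates over many iterations~\cite{SJLM26}. Unbiased and Gaussian versions of phase estimation appear in~\cite{vACGN23,CH23,CGW25}; our estimator in Section~\ref{ssec:est} is a simple relative of these. We also borrow an inequality for the logistic loss from~\cite{CSS02}, boost-by-majority with filtering from~\cite{Fre95}, and the separation of heavy and light weights from~\cite{Ham22}.

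\section{Preliminaries}

\subsection{PAC learning}

Let $\mathcal{C}$ be a class of functions $f:\mathcal{X}\to\{-1,1\}$. The \emph{generalization error} of a hypothesis $H$ is $err(H)=\Pr_{x\sim\mathcal{D}}[H(x)\neq f(x)]$. Its \emph{empirical error} $\widehat{err}(H)$ is the fraction of $S$ that it mislabels. An \emph{$(\eps,\delta)$-PAC learner} for $\mathcal{C}$ achieves $err(H)\leq\eps$ with probability at least $1-\delta$, for every $f\in\mathcal{C}$ and every~$\mathcal{D}$. We take $\gamma,\eps,\delta\in(0,1/2)$. For an example $z=(x,y)$ we write $h[z]=y\,h(x)$.

\begin{definition}
A \emph{$\gamma$-weak learner of cost $W$} runs for at most $W$ steps. For every distribution $D$ on examples labeled by some $f\in\mathcal{C}$, given $W$ examples from $D$, it outputs an $h\in\mathcal{H}$ with $\E_{z\sim D}\,h[z]\geq2\gamma$. A \emph{quantum} weak learner instead receives $W$ copies of $\sum_z\sqrt{D(z)}\ket{z}$.
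\end{definition}

Measuring a quantum example gives a classical one, so we only treat quantum weak learners. Following~\cite{IdW20,ACNW25}, we assume that $\mathcal{W}$ never fails. If it can fail, its failure probability times the number of calls must be added to~$\delta$. The booster knows $\gamma$ and an upper bound $d\geq1$ on the VC-dimension of~$\mathcal{H}$.

The notation $\tO$ hides factors polylogarithmic in $W,d,m,1/\gamma,1/\eps,1/\delta$. Throughout, we let
\[
\beta=\left(\frac{\delta\eps\gamma}{2Wdm}\right)^C
\]
for a large constant~$C$. Our algorithms have polynomially many steps that can fail, each with probability $O(\beta)$. So their total failure probability is at most $\delta/2$, while $\log(1/\beta)=\tO(1)$.

\subsection{How many examples suffice?}

By Sauer's lemma, $\mathcal{H}$ induces at most $(n+1)^d$ labelings on $n$ points. To pass from empirical error to generalization error, we use the relative deviation bound of Vapnik and Chervonenkis in the following form.

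\begin{theorem}[see~\cite{AST93}]\label{th:vc}
Suppose a class of hypotheses induces at most $\Pi$ labelings on any $2m$ points. The probability that it contains an $H$ with $\widehat{err}(H)\leq\eps/2$ and $err(H)>\eps$ is at most $4\Pi e^{-m\eps/16}$.
\end{theorem}

For a list $B$ of base classifiers (repetitions allowed), define the \emph{margin} of $z$ to be
\[
\Delta_B(z)=\gamma\sum_{h\in B}h[z].
\]
The majority vote $\sign(\sum_{h\in B}h)$ is correct on $z$ if $\Delta_B(z)>0$. We set $\sign(0)=1$. The next bound is the usual Rademacher argument for voting classifiers~\cite{KP02}, except that we allow the loss functions to be random.

\begin{theorem}\label{th:uniform}
Let $(z_1,\psi_1),\ldots,(z_N,\psi_N)$ be independent random pairs, each taking finitely many values, where $z_i$ is an example and $\psi_i:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz with $\psi_i(0)=0$. Fix $t\geq1$ and put
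\[
\rho=2\sqrt{\frac{2d\ln(N+2)}{N}}+\sqrt{\frac{2\ln(1/\beta)}{N}}.
\]
Except with probability $\beta$, all lists $B$ with $|B|\leq t$ satisfy
\[
\frac1N\sum_{i=1}^N\E\big[\psi_i(\Delta_B(z_i))\big]\leq\frac1N\sum_{i=1}^N\psi_i(\Delta_B(z_i))+\gamma t\rho,
\]
where $B$ is held fixed inside the expectation.
\end{theorem}

\begin{proof}
Let $X$ be the supremum over $B$ of the left-hand average minus the right-hand average. Since $|\psi_i(\Delta_B(z_i))|\leq\gamma t$, changing one pair changes $X$ by at most $2\gamma t/N$. By McDiarmid's inequality, $X\leq\E X+\gamma t\sqrt{2\ln(1/\beta)/N}$ except with probability~$\beta$.

Let $s_1,\ldots,s_N$ be independent uniform signs. Symmetrization, which only needs the pairs to be independent, and the contraction lemma~\cite[Lemma~26.9]{SSBD14} give
\[
\E X\leq2\,\E\sup_B\frac1N\sum_is_i\psi_i(\Delta_B(z_i))\leq2\,\E\sup_B\frac1N\sum_is_i\Delta_B(z_i).
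\]
The vector $(\Delta_B(z_i)/(\gamma t))_i$ is a convex combination of the zero vector and the vectors $(h[z_i])_i$ for $h\in\mathcal{H}$. There are at most $(N+2)^d$ such vectors, each of norm at most~$\sqrt{N}$. Massart's lemma~\cite[Lemma~26.8]{SSBD14} now gives $\E X\leq2\gamma t\sqrt{2d\ln(N+2)/N}$.
\end{proof}

\subsection{The quantum model and some subroutines}

We use the model of~\cite{IdW20}. The sample can be queried in superposition. A base classifier, specified by its name, can be evaluated in superposition on a point. Both operations have unit cost. An evaluation has to read a name and a point, so we also give unit cost to copying, swapping and comparing those. All other gates and classical operations are counted too. We treat rotations and real arithmetic as exact; floating-point numbers with $\tO(1)$ bits make the resulting errors negligible.

\begin{theorem}[Amplitude amplification and estimation~\cite{BHMT02,YLC14}]\label{th:aa}
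Let $U$ be a circuit that accepts with probability $p$, and let $p_0>0$. Each of the following can be done by a fixed circuit with $\tO(1/\sqrt{p_0})$ uses of $U$ and $U^\dagger$.
\begin{enumerate}
\item Produce a state that, conditioned on acceptance, is the state of $U$ conditioned on acceptance. If $p\geq p_0$, the new acceptance probability is at least $1-\beta$.
\item Distinguish $p\leq p_0$ from $p\geq2p_0$, with error probability at most~$\beta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hamiltonian simulation~\cite{BCCKS15}]\label{th:sim}
Let the Hermitian matrix $A$ be the average of $K$ unitaries $U_1,\ldots,U_K$, and let $\alpha,\eta>0$. Then $e^{i\alpha A}$ can be implemented with error $\eta$ at cost $(1+\alpha)\,\mathrm{polylog}(K(2+\alpha)/\eta)$, counting each controlled use of $\sum_\ell|\ell\rangle\langle\ell|\otimes U_\ell$ or its inverse as one operation.
\end{theorem}

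We will look up entries of tables that the algorithm itself has computed, such as a list of base classifiers. A \emph{lookup} in a table $(v_1,\ldots,v_n)$ is the map $\ket{j}\ket{b}\mapsto\ket{j}\ket{b\oplus v_j}$. Sorting networks make lookups cheap when there are many at once.

\begin{theorem}[Parallel lookups~\cite{BBG13}]\label{th:lookup}
In the circuit model, $K$ simultaneous lookups in a table with $n$ entries, on $K$ separate pairs of registers, can be implemented exactly at total cost $\tO(K+n)$.
\end{theorem}

Suppose a circuit has cost $c$ when its lookups are counted as unit cost. By Theorem~\ref{th:lookup}, we can run $K$ copies of it \emph{in lockstep} at true cost $\tO(c(K+n))$.

\section{DyadicBoost}\label{sec:dyadic}

This section describes a classical booster that reaches constant error while seeing mostly noisy margins. Section~\ref{sec:quantum} implements it quickly on a quantum computer.

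Fix a constant $\kappa\in(0,1)$, the error we aim for. Let $k$ and $T$ be the powers of two with
\[
\frac1{2\gamma}<k\leq\frac1\gamma,\qquad\frac{100}{\kappa\gamma^2}\leq T<\frac{200}{\kappa\gamma^2},
\]
and let $L=\log_2(T/k)\geq1$. Choose $N=\tO(d/\gamma^2)$ so that the number $\rho$ in Theorem~\ref{th:uniform} satisfies
\begin{equation}\label{eq:rho}
\rho\leq\frac{\kappa^2\gamma}{400L}.
\end{equation}
Note that this forces $N\geq T$. The input is a \emph{pool} of examples $z_1,\ldots,z_N$ from~$S$. We identify $\Delta_B$ with the vector $(\Delta_B(z_i))_{i\in[N]}$.

We assume a procedure $\textsc{Est}(B)$ that returns $\Delta_B+\xi$. Here the entries of $\xi\in\mathbb{R}^N$ are drawn independently, afresh for each call, from one fixed, finitely supported distribution $\nu$ on $[-1/L,1/L]$. It is essential that $\nu$ does not depend on $B$ or on the example. It need not have mean zero.

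Our potential is the logistic loss $\phi(u)=\ln(1+e^{-u})$, which is positive, decreasing and $1$-Lipschitz. The associated weight is $w(u)=1/(1+e^u)$. For an \emph{offset} vector $a\in\mathbb{R}^N$, define the \emph{density} $\mu(a)=\frac1N\sum_iw(a_i)$. Let $D_{a,B}$ be the distribution on examples with
\[
D_{a,B}(z)\ \propto\ e^{-\Delta_B(z)}\sum_{i:\,z_i=z}w(a_i).
\]
The pseudocode is in Algorithm~\ref{alg:dyadic}. We call an invocation of \textsc{Block} with $j=0$ a \emph{leaf}. There are $2^L$ leaves and $T$ calls to~$\mathcal{W}$.

\begin{algorithm}[ht]
\caption{DyadicBoost}\label{alg:dyadic}
\begin{algorithmic}[1]
\Require A $\gamma$-weak learner $\mathcal{W}$ and a pool $z_1,\ldots,z_N$.
\Ensure A list of at most $T$ base classifiers.
\State Run $\textsc{Block}(L,(-4,\ldots,-4))$.
\State Find the leaf whose offset has the smallest density.
\State \Return the list of all base classifiers obtained before that leaf started.
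\Statex
\Function{Block}{$j,a$}
\If{$j=0$}
\State $B\gets\emptyset$.
\State Repeat $k$ times: run $\mathcal{W}$ on $D_{a,B}$ and append its output to $B$.
\State \Return $B$.
\EndIf
\State $B'\gets\textsc{Block}(j-1,\ a+\textsc{Est}(\emptyset))$.
\State $B''\gets\textsc{Block}(j-1,\ a+\textsc{Est}(B'))$.
\State \Return the concatenation $B'B''$.
\EndFunction
\end{algorithmic}
\end{algorithm}

The call $\textsc{Est}(\emptyset)$ returns pure noise. Its purpose is to give both halves of a block the same noise distribution. Noise that is added inside a recursive call is not passed back to the caller.

We prove three claims: the offsets track the true margins, each leaf makes progress, and the noise does not destroy this progress.

\begin{claim}\label{cl:offset}
Let a leaf have offset $a$, and let $P$ list the base classifiers obtained before it. Then $|a_i+4-\Delta_P(z_i)|\leq1$ for all~$i$.
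\end{claim}

\begin{proof}
Follow the path from the root to the leaf. Each step adds one noise vector to the offset. A step into a second half also adds the margins of the corresponding first half, and these first halves partition~$P$. The $L$ noise vectors have entries of absolute value at most $1/L$.
\end{proof}

We use a different potential on each level of the recursion. Let $F_0=\phi$ and $F_j(u)=\E_{\zeta\sim\nu}F_{j-1}(u+\zeta)$. Every $F_j$ is positive and $1$-Lipschitz. Write
\[
G_j(a,B)=\frac1N\sum_{i=1}^N\Big(F_j(a_i+\Delta_B(z_i))-F_j(a_i)\Big)
\]
for the change in the level-$j$ potential caused by~$B$.

\begin{claim}\label{cl:leaf}
If a leaf with offset $a$ returns $B$, then $G_0(a,B)\leq-\frac{k\gamma^2}{2}\mu(a)$.
\end{claim}

\begin{proof}
Consider $Z=\frac1N\sum_iw(a_i)e^{-\Delta_B(z_i)}$ while $B$ grows. Initially $Z=\mu(a)$. Appending $h$ multiplies $Z$ by
\[
\E_{z\sim D_{a,B}}\,e^{-\gamma h[z]}\leq1-\gamma\,\E_{z\sim D_{a,B}}\,h[z]+\gamma^2\leq1-\gamma^2.
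\]
Since $k\gamma^2\leq1$, at the end we have $Z\leq(1-\gamma^2)^k\mu(a)\leq(1-k\gamma^2/2)\mu(a)$. As in~\cite{CSS02}, for all real $u,v$,
\[
\phi(u+v)-\phi(u)=\ln\big(1+w(u)(e^{-v}-1)\big)\leq w(u)(e^{-v}-1).
\]
Averaging this over the pool gives $G_0(a,B)\leq Z-\mu(a)$.
\end{proof}

\begin{claim}\label{cl:block}
Except with probability $2^{L+1}\beta$, the following holds for every invocation $\textsc{Block}(j,a)$. If it returns $B$, and $\Sigma$ is the sum of the densities of the leaves within it, then
\[
G_j(a,B)\leq j\gamma|B|\rho-\frac{k\gamma^2}{2}\Sigma.
\]
\end{claim}

\begin{proof}
Consider one of the two recursive calls made by $\textsc{Block}(j,a)$, where $j\geq1$. Its offset is $b+\xi$, where $\xi$ is fresh noise, $b=a$ for the first call, and $b=a+\Delta_{B'}$ for the second. Condition on everything that happened before $\xi$ was drawn. This fixes $b$ and the pool. The functions
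\[
\psi_i(u)=F_{j-1}(b_i+\xi_i+u)-F_{j-1}(b_i+\xi_i)
\]
are independent, $1$-Lipschitz and vanish at~$0$, and $\E\psi_i(u)=F_j(b_i+u)-F_j(b_i)$. By Theorem~\ref{th:uniform}, except with probability $\beta$,
\begin{equation}\label{eq:denoise}
G_j(b,P)\leq G_{j-1}(b+\xi,P)+\gamma|P|\rho\qquad\text{for all lists $P$ of length $k2^{j-1}$.}
\end{equation}
In particular, \eqref{eq:denoise} holds for the list that this call goes on to produce, however that list depends on~$\xi$. There are fewer than $2^{L+1}$ recursive calls, so we may assume~\eqref{eq:denoise} for all of them.

Now use induction on~$j$. The case $j=0$ is Claim~\ref{cl:leaf}. For $j\geq1$, let $a'$ and $a''$ be the offsets of the two recursive calls. Then
\begin{align*}
G_j(a,B)&=G_j(a,B')+G_j(a+\Delta_{B'},B'')\\
&\leq G_{j-1}(a',B')+G_{j-1}(a'',B'')+\gamma|B|\rho\\
&\leq(j-1)\gamma|B|\rho-\frac{k\gamma^2}{2}\Sigma+\gamma|B|\rho.\qedhere
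\end{align*}
\end{proof}

\begin{theorem}\label{th:dyadic}
Suppose the pool consists of $N$ independent draws from a distribution $D$ on~$S$. Except with probability $(2^{L+1}+1)\beta$, DyadicBoost returns a list $P$ with
\[
\Pr_{z\sim D}[\Delta_P(z)\leq2]\leq\kappa.
\]
\end{theorem}

\begin{proof}
At the root, $G_L\geq-F_L(-4)\geq-\phi(-5)>-6$. Apply Claim~\ref{cl:block} to the root, which has $T/k$ leaves. It shows that the average density of a leaf, and hence the smallest one, is at most
\[
\frac{12}{T\gamma^2}+\frac{2L\rho}{\gamma}\leq\frac{12\kappa}{100}+\frac{\kappa^2}{200}\leq\frac\kappa8.
\]
Let $a$ be the offset of the chosen leaf. If $\Delta_P(z_i)\leq3$, then $a_i\leq0$ by Claim~\ref{cl:offset}, so $w(a_i)\geq1/2$. Hence at most a $\kappa/4$-fraction of the pool has margin at most~$3$.

Let $\chi$ be the function that is $1$ on $(-\infty,2]$, is $0$ on $[3,\infty)$, and is linear in between. Apply Theorem~\ref{th:uniform} to the random pool, with $\psi_i=\chi-1$ and $t=T$. Using~\eqref{eq:rho},
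\[
\Pr_{z\sim D}[\Delta_P(z)\leq2]\leq\E_{z\sim D}\,\chi(\Delta_P(z))\leq\frac\kappa4+\gamma T\rho\leq\frac\kappa4+\frac\kappa2.\qedhere
\]
\end{proof}

\section{Quantum DyadicBoost}\label{sec:quantum}

Two parts of Algorithm~\ref{alg:dyadic} need a quantum implementation: the examples for $\mathcal{W}$, and the procedure \textsc{Est}. We give these first, and then reduce the error from a constant to~$\eps$.

\subsection{Preparing quantum examples}

Within a leaf the offset is known classically, and the factor $e^{-\Delta_B(z)}$ lies between $1/e$ and~$e$. This makes examples cheap.

\begin{theorem}\label{th:examples}
Fix an offset~$a$. After preprocessing of cost $\tO(N+kW)$, the following can be done $k$ times, at cost $\tO(W+k)$ each time. Given a list $B$ with $|B|<k$, prepare $W$ copies of $\sum_z\sqrt{D_{a,B}(z)}\ket{z}$, with total error $O(W\beta)$ in trace distance.
\end{theorem}

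\begin{proof}
Let $K=O(W+\log(1/\beta))$, with a large enough constant. The preprocessing makes $kK$ copies of $\sum_z\sqrt{D_{a,\emptyset}(z)}\ket{z}$, as follows. Sort the pool, merge equal examples, and compute a binary tree of partial sums of the merged weights. With $O(\log N)$ lookups and rotations, prepare the superposition over positions in the sorted list that has the desired amplitudes~\cite{GR02}. Look up the example at that position, and erase the position by a reversible binary search for the example. Making all copies in lockstep costs $\tO(N+kK)$.

Now let $B$ be given; if it is empty there is nothing more to do. Put $\lambda=\gamma|B|/2\leq1/2$ and $\bar h[z]=\frac1{|B|}\sum_{h\in B}h[z]$. Take a stored copy. In ancilla registers, prepare a superposition over an integer $r$ with the Poisson probabilities $e^{-\lambda}\lambda^r/r!$, and independent uniform superpositions over positions in $B$, selecting $h_1,h_2,\ldots$. Apply the sign $\prod_{\ell=1}^r(-h_\ell[z])$, using lookups that are then uncomputed. Undo the ancilla preparation and measure the ancillas. The all-zero outcome multiplies the amplitude of $\ket{z}$ by
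\[
\sum_{r\geq0}\frac{e^{-\lambda}\lambda^r}{r!}\big(-\bar h[z]\big)^r=e^{-\lambda}e^{-\Delta_B(z)/2}\geq\frac1e.
\]
So this outcome has probability at least $e^{-2}$, and it leaves the required state.

Truncating the Poisson distribution at $r=O(\log(1/\beta))$ changes each of these factors by $O(\beta)$, and hence changes the normalized state by $O(\beta)$. We process $K$ stored copies in lockstep, at cost $\tO(K+k)$. By a Chernoff bound, at least $W$ of them succeed, except with probability~$\beta$.
\end{proof}

\subsection{Estimating margins with input-independent noise}\label{ssec:est}

The error of ordinary amplitude estimation has a distribution that depends on the amplitude. We avoid this by encoding the integer $\Delta_B(z)/\gamma$ linearly in a phase.

\begin{theorem}\label{th:est}
Let $\sigma\in(0,1]$. There is a finitely supported distribution $\nu$ on $[-\sigma,\sigma]$, depending only on $\gamma,\sigma,T,\beta$, with the following property. For every list $B$ with $|B|\leq T$ there is a circuit that, on input $z$, outputs a number whose distribution is within total variation distance $\beta$ of that of $\Delta_B(z)+\zeta$, where $\zeta\sim\nu$. Its cost is $\tO(1+\gamma|B|/\sigma)$, counting lookups in $B$ as unit cost.
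\end{theorem}

\begin{proof}
If $\sigma\leq8\gamma$, compute $\Delta_B(z)$ exactly and let $\nu$ be the point mass at~$0$. Otherwise let $q\geq2$ be the power of two with $\sigma/(8\gamma)<q\leq\sigma/(4\gamma)$. Let $r$ be the least odd integer that is at least $4\ln(4/\beta)$. Let $R$ be the least power of two greater than $\max\{4T,8r/\beta\}$, and let $Q=qR$. Write $n=\sum_{h\in B}h[z]$, an integer with $|n|<Q/4$.

One trial prepares the state
\begin{equation}\label{eq:phase}
\frac1{\sqrt{R}}\sum_{\tau=0}^{R-1}e^{2\pi i\tau n/Q}\ket{\tau},
\end{equation}
applies the inverse Fourier transform modulo $Q$, and measures. Call the outcome~$\hat n$, and let $\theta=\hat n-n\bmod Q$. We represent both by integers in $(-Q/2,Q/2]$. Then
\[
\Pr[\theta=j]=\frac1{QR}\left|\sum_{\tau=0}^{R-1}e^{2\pi i\tau j/Q}\right|^2,
\]
which does not depend on~$n$. For $j\neq0$ this is at most $1/(QR\sin^2(\pi j/Q))\leq q/(4j^2)$. Hence $\Pr[|\theta|>c]\leq q/(2c)$ for every positive integer~$c$.

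The circuit makes $r$ trials and outputs $\gamma$ times the median outcome. Let $\theta^*$ be the median of the $r$ errors. Each error exceeds $Q/4$ in absolute value with probability at most $2/R$. So, except with probability $2r/R\leq\beta/4$, no trial wraps around modulo $Q$, and the output equals $\Delta_B(z)+\gamma\theta^*$. Each error exceeds $4q\leq\sigma/\gamma$ in absolute value with probability at most $1/8$. By Hoeffding's inequality, $|\gamma\theta^*|\leq\sigma$ except with probability $e^{-r/4}\leq\beta/4$. Let $\nu$ be the distribution of $\gamma\theta^*$, with values outside $[-\sigma,\sigma]$ replaced by~$0$. With exact copies of~\eqref{eq:phase}, the total variation distance is at most $\beta/2$.

It remains to prepare~\eqref{eq:phase}. If $B$ is empty, it is a uniform superposition. Otherwise let $U_h\ket{z}=h[z]\ket{z}$, and consider
\[
A=|1\rangle\langle1|\otimes\frac1{|B|}\sum_{h\in B}U_h.
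\]
This is the average of the $2|B|$ unitaries $I\otimes U_h$ and $-Z\otimes U_h$, where $Z$ is the Pauli matrix. Selecting one of them takes $O(1)$ lookups and evaluations. Start with the uniform superposition over~$\tau$. For $0\leq j<\log_2R$, apply $e^{i\alpha_jA}$ to the $j$th bit of $\tau$ and the register holding $z$, where $\alpha_j=2\pi2^j|B|/Q$. This gives~\eqref{eq:phase}. We have $\sum_j\alpha_j<2\pi|B|/q=O(\gamma|B|/\sigma)$. By Theorem~\ref{th:sim}, all $r$ trials can be carried out within the claimed cost, with total simulation error at most $\beta/2$.
\end{proof}

\subsection{Quantizing DyadicBoost}

We implement the leaves by Theorem~\ref{th:examples}. We implement \textsc{Est} by running Theorem~\ref{th:est}, with $\sigma=1/L$, once for each pool element. Replacing these subroutines one at a time by their ideal versions changes the distribution of the execution by at most the sum of their errors. So the conclusion of Theorem~\ref{th:dyadic} still holds, with a failure probability that is $\beta$ times a polynomial.

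\begin{theorem}\label{th:inner}
Quantum DyadicBoost calls $\mathcal{W}$ exactly $T=O(1/\gamma^2)$ times, and its total cost is $\tO(W/\gamma^2+d/\gamma^3)$.
\end{theorem}

\begin{proof}
On level $j\geq1$ there are $2^{L-j}$ invocations of \textsc{Block}. Each calls \textsc{Est} twice, on lists of length at most $k2^{j-1}\leq2^j/\gamma$. We run the $N$ estimators of one call in lockstep. Their table has at most $T\leq N$ entries, so the call costs $\tO(2^jN)$. Summing over all levels gives $\tO(2^LN)=\tO(N/\gamma)$.

Each of the $2^L=O(1/\gamma)$ leaves costs $\tO(N+kW+k^2)$, including its density and its $k$ calls to~$\mathcal{W}$. Together they cost $\tO(N/\gamma+W/\gamma^2+1/\gamma^3)$. Finally, substitute $N=\tO(d/\gamma^2)$.
\end{proof}

For constant $\eps$, a single run with $\kappa=\eps/2$ and $D$ uniform on $S$ already gives a plain majority vote with empirical error at most $\eps/2$.

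\subsection{From constant error to error $\eps$}

For smaller $\eps$ we run Quantum DyadicBoost in $J$ stages, where $J=\tO(1)$ is odd. The stages produce lists $B_1,\ldots,B_J$, and we output
\begin{equation}\label{eq:output}
H=\sign\left(\sum_{r=1}^J\sign\Big(\sum_{h\in B_r}h\Big)\right).
\end{equation}
We cannot afford to evaluate an inner vote exactly whenever we reweight an example. Instead, the \emph{test} for $B_r$ runs Theorem~\ref{th:est} with $\sigma=1$ on the $i$th example of $S$, and \emph{flags} $i$ if the output is at most~$1$. By deferring its measurements, we can run it in superposition over~$i$. It costs $\tO(\gamma T)=\tO(1/\gamma)$. Let $g_r(i)$ be the exact probability that this circuit flags~$i$. Then $g_r(i)\geq1-\beta$ if the margin under $B_r$ is at most~$0$, and $g_r(i)\leq\beta$ if it exceeds~$2$. Since $J\beta\leq1/20$, we obtain two facts.
\begin{itemize}
\item[(A)] If $\Pr_{i\sim D}[\Delta_{B_r}(x_i,y_i)\leq2]\leq1/5$, then $\E_{i\sim D}\,g_r(i)\leq1/4$.
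\item[(B)] If $H(x_i)\neq y_i$, then $g_r(i)\geq1-\beta$ for more than $J/2$ values of~$r$.
\end{itemize}

We apply Freund's boost-by-majority~\cite{Fre95} to the flags. Let $J$ be the least odd integer that is at least $8\ln(8/\eps)$, and let $p_0=\eps/(8J)$. Define
\[
\pi_r(b)=\Pr\big[b+\mathrm{Bin}(J-r,1/4)>J/2\big],\qquad\omega_r(b)=\pi_r(b+1)-\pi_r(b)\in[0,1].
\]
Stage $r$ works as follows.
\begin{enumerate}
\item Let $U_r$ be the circuit that picks $i\in[m]$ uniformly, runs the tests for $B_1,\ldots,B_{r-1}$ on it, and accepts with probability $\omega_r(b)$, where $b$ is the number of flags.
\item Run $N$ copies of the amplification of $U_r$ (Theorem~\ref{th:aa}, with parameter $p_0$) in lockstep, and measure.
\item If all copies accept, use the $N$ measured indices as the pool, and let $B_r$ be the output of Quantum DyadicBoost with $\kappa=1/5$. Otherwise \emph{skip} the stage and set $B_r=\emptyset$.
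\end{enumerate}

\begin{claim}\label{cl:outer}
With probability at least $1-\delta/2$, we have $\widehat{err}(H)\leq\eps/2$.
\end{claim}

\begin{proof}
Let $p_r$ be the acceptance probability of $U_r$, and let $D_r$ be the distribution of $i$ conditioned on acceptance. If stage $r$ is not skipped, its pool consists of independent draws from~$D_r$. By a union bound, with probability at least $1-\delta/2$ every skipped stage has $p_r<p_0$, and every other stage satisfies the conclusion of Theorem~\ref{th:dyadic} for~$D_r$. Fix lists $B_1,\ldots,B_J$ for which this holds.

For the analysis, pick $i\in[m]$ uniformly and run all $J$ tests on it independently. Let $c_r\in\{0,1\}$ indicate whether test $r$ flags, let $b_r=c_1+\cdots+c_r$, and let $\Phi_r=\E\,\pi_r(b_r)$. From $\pi_{r-1}(b)=\frac14\pi_r(b+1)+\frac34\pi_r(b)$ we get
\[
\pi_r(b_r)-\pi_{r-1}(b_{r-1})=\omega_r(b_{r-1})\,(c_r-1/4).
\]
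Given $i$, the bit $c_r$ is independent of $b_{r-1}$. Therefore
\[
\Phi_r-\Phi_{r-1}=p_r\big(\E_{i\sim D_r}\,g_r(i)-1/4\big),
\]
where the right-hand side is read as $0$ if $p_r=0$. This is at most $p_0$ for a skipped stage, and at most $0$ for any other stage by~(A). Hoeffding's inequality gives $\Phi_0\leq e^{-J/8}\leq\eps/8$. Hence
\[
\Pr[b_J>J/2]=\Phi_J\leq\eps/8+Jp_0=\eps/4.
\]
By~(B), an index that $H$ mislabels has $b_J>J/2$ with probability at least $1-J\beta\geq1/2$. So $\widehat{err}(H)\leq2\Phi_J\leq\eps/2$.
\end{proof}

We now add up the costs. The circuit $U_r$ costs $\tO(1/\gamma)$, and each copy in Step~2 uses it $\tO(1/\sqrt{\eps})$ times. Its tables have at most $JT=\tO(N)$ entries. So Step~2 costs $\tO(N/(\sqrt{\eps}\gamma))=\tO(d/(\sqrt{\eps}\gamma^3))$. The cost of Step~3 is given by Theorem~\ref{th:inner}, and there are $J=O(\log(1/\eps))$ stages.

For generalization, note that~\eqref{eq:output} has $JT$ slots, each of which is empty or holds a base classifier. Such hypotheses induce at most $(2m+2)^{dJT}$ labelings on $2m$ points. By Theorem~\ref{th:vc}, it suffices to have $4(2m+2)^{dJT}e^{-m\eps/16}\leq\delta/2$, which holds for some $m=\tO(d/(\eps\gamma^2))$. We have proved our main result.

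\begin{theorem}\label{th:main}
Let $\mathcal{W}$ be a classical or quantum $\gamma$-weak learner of cost $W$ for $\mathcal{C}$, whose hypothesis class has VC-dimension at most~$d$. There is a quantum algorithm that, on any sample labeled by an $f\in\mathcal{C}$, outputs with probability at least $1-\delta/2$ a hypothesis with empirical error at most $\eps/2$. It calls $\mathcal{W}$ at most $O(\log(1/\eps)/\gamma^2)$ times, and its total cost, including these calls, is
\[
\tO\left(\frac{W}{\gamma^2}+\frac{d}{\sqrt{\eps}\gamma^3}\right).
\]
Given $m=\tO(d/(\eps\gamma^2))$ independent examples, it is an $(\eps,\delta)$-PAC learner for~$\mathcal{C}$.
\end{theorem}

\subsection{Zero empirical error}

Setting $\eps=1/m$ in Theorem~\ref{th:main} gives zero empirical error with overhead $\tO(d\sqrt{m}/\gamma^3)$. We can do better, because examples of large weight need not be searched for more than once per stage.

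Let $m\geq2$, and let $J$ now be the least odd integer that is at least $8\log_2m$. Our choice of $\beta$ (with $\eps=1/m$) ensures $\beta\leq2^{-J}$. In stage $r$ we use the weights and distribution
\[
M(i)=2^{g_1(i)+\cdots+g_{r-1}(i)},\qquad D(i)=\frac{M(i)}{\sum_{i'}M(i')}.
\]
Repeating each test $O(J^2\log(J/\beta))$ times estimates each $g_s(i)$ to within $1/J$. This gives a circuit of cost $\tO(1/\gamma)$ whose output $\tilde M(i)$ always lies in $[1,2^J]$, and lies in $[M(i)/2,2M(i)]$ except with probability~$\beta$. The following claim adapts Hamoudi's sampling method~\cite{Ham22} to such noisy weights.

\begin{claim}\label{cl:multi}
At cost $\tO((N+\sqrt{mN})/\gamma)$, and with failure probability $\tO(N\beta)$, we can draw $N$ independent indices from a distribution $D'$ that satisfies $D'(i)\geq D(i)/24$ for all~$i$.
\end{claim}

\begin{proof}
If $m\leq2N$, compute $\tilde M(i)$ for every $i$ and let $D'$ be proportional to these numbers. Then $D'\geq D/4$. So assume $m>2N$.

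For $\tau\geq1$, let $A_\tau(i)=\E\min\{1,\tilde M(i)/\tau\}$ and $s(\tau)=\sum_iA_\tau(i)$. Since $\beta\leq2^{-J}$ and $M(i)\geq1$,
\begin{equation}\label{eq:cap}
\tfrac14\min\{1,M(i)/\tau\}\leq A_\tau(i)\leq3\min\{1,M(i)/\tau\}.
\end{equation}
Also $s(1)=m$, $s(2\tau)\geq s(\tau)/2$, and $s(\tau)\leq m2^J/\tau$. Consider the circuit that picks $i$ uniformly and accepts with probability $\min\{1,\tilde M(i)/\tau\}$. It accepts with probability $s(\tau)/m$. For $\tau=1,2,4,\ldots$, use Theorem~\ref{th:aa} to distinguish $s(\tau)\leq N$ from $s(\tau)\geq2N$, and stop the first time the answer is the former. This takes $O(J)$ steps and finds a $\tau$ with $N/2<s(\tau)<2N$. We can then sample from $D_1=A_\tau/s(\tau)$ with $\tO(\sqrt{m/N})$ uses of the circuit per sample.

Call $i$ \emph{heavy} if $M(i)\geq\tau$. By~\eqref{eq:cap}, a heavy $i$ has $D_1(i)\geq1/(8N)$. So the set $E$ of indices seen in $\lceil8N\ln(m/\beta)\rceil$ samples from $D_1$ contains all heavy indices, except with probability~$\beta$. Compute $\tilde M(i)$ for each $i\in E$, and let $D_2$ be the distribution on $E$ proportional to these numbers. A heavy $i$ has $D_2(i)\geq D(i)/4$. For any other $i$, \eqref{eq:cap} gives
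\[
D_1(i)\geq\frac{M(i)/(4\tau)}{3\sum_{i'}M(i')/\tau}=\frac{D(i)}{12}.
\]
We output $N$ fresh samples from $D'=(D_1+D_2)/2$.

Every part of this procedure runs $\tO(N)$ or fewer circuits in lockstep, each of cost $\tO(\sqrt{m/N}/\gamma)$, on tables with $\tO(N)$ entries. The total cost is $\tO(\sqrt{mN}/\gamma)$.
\end{proof}

In each stage, use these indices as the pool for Quantum DyadicBoost with $\kappa=1/120$. The resulting $B_r$ has margin at most $2$ with probability at most $1/120$ under $D'$, hence at most $1/5$ under~$D$. By~(A) and the inequality $2^g\leq1+g$ for $g\in[0,1]$, the stage multiplies $\sum_iM(i)$ by at most $5/4$. After $J$ stages, every $i$ therefore satisfies
\[
\sum_{r=1}^Jg_r(i)\leq\log_2m+J\log_2(5/4)\leq\frac J8+\frac J3<0.46J.
\]
By~(B), this sum would exceed $(1-\beta)J/2\geq0.475J$ if $H$ mislabeled example~$i$. So $H$ makes no mistakes on~$S$. Adding the costs from Claim~\ref{cl:multi} and Theorem~\ref{th:inner} gives the following.

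\begin{theorem}\label{th:zero}
Let $\mathcal{W}$ be as in Theorem~\ref{th:main}. There is a quantum algorithm that, on any sample of size $m\geq2$ labeled by an $f\in\mathcal{C}$, outputs with probability at least $1-\delta$ a hypothesis that is correct on the whole sample. It calls $\mathcal{W}$ at most $O(\log(m)/\gamma^2)$ times, and its total cost is
\[
\tO\left(\frac{W+\sqrt{md}}{\gamma^2}+\frac{d}{\gamma^3}\right).
\]
For $m\geq d/\gamma^2$ this is $\tO((W+\sqrt{md})/\gamma^2)$.
\end{theorem}

\section{Future work}

We end with some questions that our analysis does not answer.
\begin{itemize}
\item Is the overhead $d/(\sqrt{\eps}\gamma^3)$ necessary, even when $W$ is much larger than~$d$?
\item Can the same cost be reached for small $\eps$ with a single majority vote? The obstacle is that one stage may badly damage the margins of easy examples that are absent from its pool. The inner signs in~\eqref{eq:output} limit this damage.
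\item The class $\mathcal{H}$ enters the running time only through Theorem~\ref{th:uniform}. For sample complexity, $d/\gamma^2$ can be replaced by the $\gamma$-VC dimension, up to a constant rescaling of~$\gamma$~\cite{dCLZ26}, and this can be much smaller. Does the same hold for our running time?
\item Can the number of qubits be reduced substantially without assuming a writable quantum-accessible memory?
\item Claim~\ref{cl:block} uses little beyond the Lipschitz property of the potential. Does it lead to faster quantum boosting in the agnostic setting?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ACNW25} A.~Abbas, Y.~Chen, T.~Nguyen, and R.~de Wolf. QuantumBoost: A lazy, yet fast, quantum algorithm for learning with weak hypotheses. arXiv:2510.05089, 2025.
\bibitem{AS17} N.~Agarwal and K.~Singh. The price of differential privacy for online learning. In \emph{ICML}, 2017.
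\bibitem{AST93} M.~Anthony and J.~Shawe-Taylor. A result of Vapnik with applications. \emph{Discrete Applied Mathematics}, 47, 1993.
\bibitem{vACGN23} J.~van Apeldoorn, A.~Cornelissen, A.~Gily\'en, and G.~Nannicini. Quantum tomography using state-preparation unitaries. In \emph{SODA}, 2023.
\bibitem{vAG19} J.~van Apeldoorn and A.~Gily\'en. Quantum algorithms for zero-sum games. arXiv:1904.03180, 2019.
\bibitem{AM20} S.~Arunachalam and R.~Maity. Quantum boosting. In \emph{ICML}, 2020.
\bibitem{BBG13} R.~Beals, S.~Brierley, O.~Gray, A.~Harrow, S.~Kutin, N.~Linden, D.~Shepherd, and M.~Stather. Efficient distributed quantum computing. \emph{Proceedings of the Royal Society A}, 469, 2013. arXiv:1207.2307.
\bibitem{BBCC21} D.~Bera, R.~Bhatia, P.~S.~Chani, and S.~Chatterjee. Quantum boosting using domain-partitioning hypotheses. arXiv:2110.12793, 2021.
\bibitem{BCCKS15} D.~Berry, A.~Childs, R.~Cleve, R.~Kothari, and R.~Somma. Simulating Hamiltonian dynamics with a truncated Taylor series. \emph{Physical Review Letters}, 114:090502, 2015.
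\bibitem{BGJST23} A.~Bouland, Y.~Getachew, Y.~Jin, A.~Sidford, and K.~Tian. Quantum speedups for zero-sum games via improved dynamic Gibbs sampling. In \emph{ICML}, 2023.
\bibitem{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics}, 305, 2002.
\bibitem{CSS11} T.-H.~H.~Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Transactions on Information and System Security}, 14(3), 2011.
\bibitem{CGW25} Y.~Chen, A.~Gily\'en, and R.~de Wolf. A quantum speed-up for approximating the top eigenvectors of a matrix. In \emph{SODA}, 2025.
\bibitem{CSS02} M.~Collins, R.~Schapire, and Y.~Singer. Logistic regression, AdaBoost and Bregman distances. \emph{Machine Learning}, 48, 2002.
\bibitem{CH23} A.~Cornelissen and Y.~Hamoudi. A sublinear-time quantum algorithm for approximating partition functions. In \emph{SODA}, 2023.
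\bibitem{dCLZ26} A.~da Cunha, K.~G.~Larsen, and L.-Y.~Zou. Boosting and the expressive power of simple weak learners via the $\gamma$-VC dimension. arXiv:2610.10383, 2026.
\bibitem{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi, and G.~Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.
\bibitem{Fre95} Y.~Freund. Boosting a weak learning algorithm by majority. \emph{Information and Computation}, 121(2), 1995.
\bibitem{FS97} Y.~Freund and R.~Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{Journal of Computer and System Sciences}, 55(1), 1997.
\bibitem{GR02} L.~Grover and T.~Rudolph. Creating superpositions that correspond to efficiently integrable probability distributions. arXiv:quant-ph/0208112, 2002.
\bibitem{Ham22} Y.~Hamoudi. Preparing many copies of a quantum state in the black-box model. arXiv:2207.11014, 2022.
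\bibitem{IdW20} A.~Izdebski and R.~de Wolf. Improved quantum boosting. arXiv:2009.08360, 2020.
\bibitem{KP02} V.~Koltchinskii and D.~Panchenko. Empirical margin distributions and bounding the generalization error of combined classifiers. \emph{Annals of Statistics}, 30(1), 2002.
\bibitem{LR22} K.~G.~Larsen and M.~Ritzert. Optimal weak to strong learning. In \emph{NeurIPS}, 2022.
\bibitem{PT26} A.~Prairie and L.-Y.~Tan. Boosting with list-decodable codes. arXiv:2607.05791, 2026.
\bibitem{SJLM26} A.~Sannia, B.~Jasser, S.~Lloyd, and R.~Menta. Approximate Nash equilibria in zero-sum games via Heisenberg-scaling quantum estimation. arXiv:2612.39580, 2026.
\bibitem{Ser03} R.~Servedio. Smooth boosting and learning with malicious noise. \emph{Journal of Machine Learning Research}, 4, 2003.
\bibitem{SSBD14} S.~Shalev-Shwartz and S.~Ben-David. \emph{Understanding Machine Learning: From Theory to Algorithms}. Cambridge University Press, 2014.
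\bibitem{YLC14} T.~Yoder, G.~H.~Low, and I.~Chuang. Fixed-point quantum search with an optimal number of queries. \emph{Physical Review Letters}, 113:210501, 2014.
\end{thebibliography}

\end{document}
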